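\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{^{\mathsf T}}

\title[On Grassmann designs of small cardinality]{On Grassmann designs of small cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to the action of $O(4)$, the ten planes of Conway, Hardin, and Sloane form the only tight design of any strength in the real Grassmannian $G_{2,4}$, and the only set of more than eight planes in $\R^4$ attaining the simplex bound.
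For all $2\leq k\leq d-2$, we show that a tight $t$-design in $G_{k,d}$ satisfies $t<3000\,k(d-k)$.
We also prove that $G_{2,4}$ contains an $N$-point $4$-design if and only if $N=10$ or $N\geq12$.
\end{abstract}

\maketitle

\section{Introduction}

A Grassmannian design is a finite set of subspaces on which every polynomial of small degree has the same mean as on the whole Grassmannian.
We write $G_{k,d}$ for the space of $k$-dimensional subspaces of $\R^d$.
Designs in this space were introduced by Bachoc, Coulangeon, and Nebe \cite{BCN}.
Bachoc, Bannai, and Coulangeon \cite[Theorem~8]{BBC} bounded their cardinality from below, and a design is called tight when it meets their bound.

On spheres and projective spaces other than the circle, tight designs of large strength do not exist, by the work of Bannai and Damerell \cite{BD} and of Bannai and Hoggar \cite{BH}.
These proofs rest on the arithmetic of the finitely many distances that can occur in a tight design.
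For $2\leq k\leq d-2$, tightness only confines the principal angles to a hypersurface, so this approach is not available.
The classification of tight Grassmannian designs is listed as open in the survey \cite{Chen}; see \cite{Misawa} for recent work on strength $4$ in $G_{2,d}$.

The smallest case is $G_{2,4}$, where Conway, Hardin, and Sloane \cite{CHS} found a configuration $D_{10}$ of ten planes that is a tight $4$-design.
The work closest to ours is that of Baladram, Misawa, and Munemasa \cite{BMM}.
They proved that every tight $4$-design in $G_{2,4}$ is congruent to $D_{10}$, and they constructed $N$-point $4$-designs for all even $N\geq10$.
In this paper, we strengthen both results, using them as starting points.

We first remove the restriction on the strength: $D_{10}$ is the only tight design in $G_{2,4}$ (Theorem~\ref{thm:all-strengths}).
The same method applies in every Grassmannian with $2\leq k\leq d-2$, and shows that a tight $t$-design has $t<3000\,k(d-k)$ (Theorem~\ref{thm:general}).
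To our knowledge, it was not known that the strength is bounded in any of these spaces.
The method uses positivity in degrees beyond the strength, as in the bounds for spherical designs of Boyvalenkov and Nikova \cite{BN} and of Yudin \cite{Yudin}.
It can be viewed as a compact counterpart of the weak tiling argument of Lev and Matolcsi \cite{LM}.
We have not optimized the constant, and we do not decide the strengths below this bound when $d\geq5$.

We next view $D_{10}$ as a packing.
The computations in \cite[Section~4]{CHS} reach the simplex bound for $N$ planes in $\R^4$ when $N\leq8$ or $N=10$, but for $N=9$ they give the squared distance $1.1231$ instead of $9/8$.
We prove that nine planes cannot attain the bound, so that $D_{10}$ is the only set of at least nine planes that does (Theorem~\ref{thm:simplex}).

We finally determine all cardinalities of $4$-designs in $G_{2,4}$: they are $10$ and the integers $N\geq12$ (Theorem~\ref{thm:sizes}).
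The value $11$ is excluded by a parity obstruction for spherical $2$-designs due to Mimura \cite{Mimura}.
The main work lies in the case $N=13$.

Section~\ref{sec:kernel} gives an identity for tight designs, which is applied to $G_{2,4}$ in Section~\ref{sec:G24} and to $G_{k,d}$ in Section~\ref{sec:general}.
Section~\ref{sec:simplex} treats the simplex bound.
Section~\ref{sec:orbits} constructs $4$-designs from cyclic orbits, and Section~\ref{sec:thirteen} supplies the design with $13$ points.

\section{A kernel identity}
\label{sec:kernel}

Passing to orthogonal complements, we assume that $2\leq k\leq d/2$.
Let $\Pi_V$ be the orthogonal projection onto $V\in G_{k,d}$, and let $\sigma$ be the invariant probability measure.
Let $\mathcal P_n$ be the space of real functions on $G_{k,d}$ given by polynomials of degree at most $n$ in the entries of $\Pi_V$, and put $N_n:=\dim\mathcal P_n$.

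\begin{definition}
Let $t\geq2$ be even.
A finite nonempty set $D\subset G_{k,d}$ is a \emph{$t$-design} if every $f\in\mathcal P_{t/2}$ has mean $\int f\,d\sigma$ on $D$.
Such a set has $|D|\geq N_{\lfloor t/4\rfloor}$ \cite[Theorem~8]{BBC}, and it is \emph{tight} if equality holds.
\end{definition}

We recall some facts from \cite{JC} and \cite[Sections~1--2]{Bachoc}.
Partitions $\lambda$ always have at most $k$ parts.
There is an orthogonal decomposition $\mathcal P_n=\bigoplus_{|\lambda|\leq n}\mathcal H_\lambda$, where $\mathcal H_\lambda$ is the irreducible $O(d)$-module indexed by $2\lambda$.
Put $h_\lambda:=\dim\mathcal H_\lambda$, and let $h_\lambda Z_\lambda(V,W)$ be the reproducing kernel of $\mathcal H_\lambda$, so that $Z_\lambda(V,V)=1$.
The $Z_\lambda$ with $|\lambda|\leq n$ form a basis of the symmetric polynomials of degree at most $n$ in the squared cosines of the principal angles.
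For such a polynomial $F$, put $F(\mathbf1):=F(V,V)$ and $E(F):=\int F(V,W)\,d\sigma(W)$.
Then $E(Z_\lambda Z_\mu)=\delta_{\lambda\mu}/h_\lambda$, and $Z_\lambda Z_\mu$ is a nonnegative combination of the $Z_\nu$.
The reproducing kernel of $\mathcal P_n$ is $K_n:=\sum_{|\lambda|\leq n}h_\lambda Z_\lambda$.

For a set $D$ with $N$ elements and any function $F$ of two subspaces, put
\[
  S(F):=\frac1N\sum_{V,W\in D}F(V,W).
\]
We have $S(Z_\lambda)\geq0$, with equality for $1\leq|\lambda|\leq t/2$ if $D$ is a $t$-design.
For a linear combination $F$ of the $Z_\lambda$,
\begin{equation}
  S(F)=\sum_\lambda h_\lambda E(FZ_\lambda)\,S(Z_\lambda).
  \label{eq:expansion}
\end{equation}

\begin{lemma}
\label{lem:kernel}
Let $D$ be a tight $t$-design with $N$ elements, and put $s:=\lfloor t/4\rfloor$.
Then $t=4s$, and every $F$ with constant diagonal value $F(\mathbf1)$ satisfies
\begin{equation}
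  S(K_sF)=NF(\mathbf1).
  \label{eq:kernel}
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_N$ be an orthonormal basis of $\mathcal P_s$.
The square matrix $(f_a(V)/\sqrt N)_{a,\,V\in D}$ has orthonormal rows, hence orthonormal columns.
Thus $K_s(V,W)=N\delta_{VW}$ for $V,W\in D$, which gives \eqref{eq:kernel}.
If $t=4s+2$, then $K_sZ_{(s+1)}$ has degree at most $t/2$, so $S(K_sZ_{(s+1)})=NE(K_sZ_{(s+1)})=0$.
This contradicts \eqref{eq:kernel}.
\end{proof}

For $G_{2,4}$ we use the model of \cite[Section~4]{CHS}, in the notation of \cite[Section~2]{BMM}.
A plane is written $[\ell,r]$ with $\ell,r\in S^2$, where $[\ell,r]=[-\ell,-r]$ is the only identification, and $\sigma$ is induced by the uniform measure on $S^2\times S^2$.
The group $O(4)$ acts through $SO(3)\times SO(3)$ and the exchange of $\ell$ and $r$.
The space $\mathcal P_1$ is spanned by $1$ and the nine coordinates of $z:=\ell\otimes r$, and $\tr(\Pi_V\Pi_W)=1+\langle z,z'\rangle$ when $V,W$ correspond to $z,z'$.
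We quote the following results.

\begin{theorem}[{\cite[Lemma~2.2, Theorems~4.1 and~5.1]{BMM}}]
\label{thm:BMM}
\leavevmode
\begin{enumerate}
\item Distinct planes $[\ell_i,r_i]$ $(1\leq i\leq N)$ form a $4$-design if and only if the vectors $z_i:=\ell_i\otimes r_i$ satisfy
\begin{equation}
  \sum_iz_i=0,\qquad\sum_iz_iz_i\T=\frac N9I_9.
  \label{eq:moments}
\end{equation}
\item An $N$-point $4$-design in $G_{2,4}$ exists for every even $N\geq10$.
\item Every $4$-design with $N_1=10$ points in $G_{2,4}$ is the image of $D_{10}$ under an element of $O(4)$.
\end{enumerate}
\end{theorem}

\section{Uniqueness of a tight design in \texorpdfstring{$G_{2,4}$}{G(2,4)}}
\label{sec:G24}

\begin{theorem}
\label{thm:all-strengths}
If $D$ is a tight $t$-design in $G_{2,4}$, then $t=4$ and $D$ is the image of $D_{10}$ under an element of $O(4)$.
\end{theorem}

By Lemma~\ref{lem:kernel} and Theorem~\ref{thm:BMM}(3), it suffices to exclude $t=4s$ with $s\geq2$.
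We do so by comparing \eqref{eq:kernel} for two functions $F$, of degrees $s+1$ and $s+3$.

Let $P_a$ be the Legendre polynomial with $P_a(1)=1$, and put $A_n:=\binom{2n}n$.
By Adams' formula \cite{Adams}, the coefficient of $P_c$ in $P_aP_b$ is
\begin{equation}
  \frac{2c+1}{2g+1}\cdot\frac{A_{g-a}A_{g-b}A_{g-c}}{A_g},
  \qquad g:=\frac{a+b+c}2,
  \label{eq:adams}
\end{equation}
if $g$ is an integer and $g\geq\max\{a,b,c\}$, and is zero otherwise.
Put
\[
  C_n:=\sum_{\substack{0\leq a\leq n\\a\equiv n\ (\mathrm{mod}\ 2)}}(2a+1)P_a,
\]
and let $c_m$ be the coefficient of $P_{2s+1}$ in $C_sP_m$.

\begin{lemma}
\label{lem:coefficients}
If $s\geq3$, then $c_{s+3}>c_{s+1}>0$.
\end{lemma}

\begin{proof}
Only the term $a=s$ of $C_s$ contributes to $c_{s+1}$, and only the terms $a=s-2$ and $a=s$ contribute to $c_{s+3}$.
By \eqref{eq:adams},
\begin{align*}
  c_{s+1}&=(2s+1)\frac{A_sA_{s+1}}{A_{2s+1}},\\
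  c_{s+3}&=(2s-3)\frac{A_{s-2}A_{s+3}}{A_{2s+1}}
  +\frac{2(2s+1)(4s+3)}{4s+5}\cdot\frac{A_{s-1}A_{s+2}}{A_{2s+2}}.
\end{align*}
Using $A_{n+1}/A_n=(4n+2)/(n+1)$, we obtain
\begin{align*}
  \frac{c_{s+3}}{c_{s+1}}
  &=\frac{s(s-1)(2s+3)(2s+5)}{(s+2)(s+3)(4s^2-1)}
   +\frac{2s(s+1)(2s+3)}{(s+2)(2s-1)(4s+5)}\\
  &=1+\frac{8s^5+16s^4-42s^3-88s^2-8s+30}{(s+2)(s+3)(4s^2-1)(4s+5)}.
\end{align*}
For $s\geq3$, we have $8s^5>42s^3$ and $16s^4>88s^2+8s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-strengths}]
Suppose that $D$ is a tight $4s$-design with $s\geq2$ and $N$ elements.
For two planes $[\ell,r]$ and $[\ell',r']$, put $x:=\langle\ell,\ell'\rangle$ and $y:=\langle r,r'\rangle$.
Since $\mathcal P_n$ consists of the polynomials of degree at most $n$ in $\ell\otimes r$, it is the orthogonal sum of the spaces $\mathrm{Harm}_a(S^2)\otimes\mathrm{Harm}_b(S^2)$ with $a,b\leq n$ and $a\equiv b\pmod2$.
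The addition formula on $S^2$ therefore gives
\[
  K_s=C_s(x)C_s(y)+C_{s-1}(x)C_{s-1}(y).
\]
It also shows that the numbers $S_{ab}:=S(P_a(x)P_b(y))$, defined for $a\equiv b\pmod2$, satisfy
\begin{equation}
  S_{ab}\geq0,\qquad S_{ab}=0\quad\text{if }1\leq\max\{a,b\}\leq2s.
  \label{eq:Sab}
\end{equation}

Choose $e\in\{0,1\}$ with $e\equiv s+1\pmod2$, and put
\[
  \alpha:=S\bigl(P_{2s+1}(x)C_s(y)P_e(y)\bigr).
\]
For $m\in\{s+1,s+3\}$, expand $K_sP_m(x)P_e(y)$ in the products $P_a(x)P_b(y)$.
All coefficients are nonnegative by \eqref{eq:adams}.
For $m=s+1$, every term has $1\leq a\leq2s+1$ and $b\leq s+1\leq2s$, so only the terms with $a=2s+1$ contribute to $S$.
Thus \eqref{eq:kernel} and \eqref{eq:Sab} give
\[
  N=c_{s+1}\alpha,\qquad N\geq c_{s+3}\alpha.
\]
By Lemma~\ref{lem:coefficients}, this forces $s=2$.

For $s=2$, we have $N=45$, $C_2=1+5P_2$, and $C_1=3P_1$.
Omitting terms of degree at most $4$ in the last five identities, we have
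\begin{gather*}
  C_2P_1=3P_1+3P_3,\qquad C_1P_1=1+2P_2,\\
  C_2P_3=\tfrac{50}{21}P_5+\cdots,\qquad
  C_2P_4=\tfrac{25}{11}P_6+\cdots,\qquad
  C_1P_4=\tfrac53P_5+\cdots,\\
  C_2P_5=\tfrac{315}{143}P_7+\tfrac{89}{39}P_5+\cdots,\qquad
  C_1P_5=\tfrac{18}{11}P_6+\cdots.
\end{gather*}
Taking $F=P_3(x)P_1(y)$, $P_4(x)$, and $P_5(x)P_1(y)$ in \eqref{eq:kernel} gives, respectively,
\begin{align*}
  45&=\tfrac{50}7(S_{51}+S_{53}),\\
  45&=\tfrac{25}{11}(S_{60}+5S_{62})+5S_{51},\\
  45&\geq\tfrac{89}{13}(S_{51}+S_{53})+\tfrac{18}{11}(S_{60}+2S_{62}).
\end{align*}
The first two give $S_{51}\leq S_{51}+S_{53}=63/10$ and $S_{60}+5S_{62}\geq297/50$.
Hence the right-hand side of the third is at least
\[
  \frac{89}{13}\cdot\frac{63}{10}+\frac{18}{11}\cdot\frac25\cdot\frac{297}{50}>47,
\]
a contradiction.
\end{proof}

\section{Tight designs in \texorpdfstring{$G_{k,d}$}{G(k,d)}}
\label{sec:general}

\begin{theorem}
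\label{thm:general}
Let $2\leq k\leq d-2$.
If $G_{k,d}$ contains a tight $t$-design, then $4$ divides $t$ and $t<3000\,k(d-k)$.
\end{theorem}

By Theorem~\ref{thm:all-strengths}, we may assume that $k\leq d/2$ and $(k,d)\neq(2,4)$.
Put $m:=d-2k$ and $M:=k(d-k)\geq6$.
We will estimate the sum of $h_\lambda S(Z_\lambda)$ over $|\lambda|=2s+1$ from both sides.
Lemma~\ref{lem:pieri} is used for the lower estimate, and Lemma~\ref{lem:dimension} for the upper one.

The $Z_\lambda$ are the normalized Jacobi polynomials of type $BC_k$ \cite{JC}, with multiplicities $(g,g_1,g_2)=(1/2,m/2,0)$ in the notation of \cite[Section~5]{DE}.
Put $T(V,W):=4\tr(\Pi_V\Pi_W)$ and $L_j:=2\lambda_j+d/2-j$.
The Pieri formula \cite[Theorem~6.4]{vD}, \cite[Section~5]{DE} then reads
\begin{equation}
  (T-4k)Z_\lambda=\sum_jv_j^+(Z_{\lambda+e_j}-Z_\lambda)+\sum_jv_j^-(Z_{\lambda-e_j}-Z_\lambda).
  \label{eq:pieri}
\end{equation}
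Here each sum runs over the $j$ for which $\lambda\pm e_j$ is a partition, and
\begin{gather*}
  v_j^\pm:=\frac{(L_j\pm m/2)(L_j\pm1\pm m/2)}{L_j(L_j\pm1)}\,
  B_j^\pm\prod_{i\neq j}\Bigl(1\pm\frac1{L_j+L_i}\Bigr),\\
  B_j^\pm:=\prod_{i\neq j}\Bigl(1\pm\frac1{L_j-L_i}\Bigr).
\end{gather*}
If $L_j=0$, which occurs only for $m=0$, $j=k$, and $\lambda_k=0$, the first fraction in $v_j^+$ takes its limiting value $2$ as $m\to0$.

\begin{lemma}
\label{lem:pieri}
The coefficients in \eqref{eq:pieri} are nonnegative, and, with $n:=|\lambda|$,
\[
  \sum_jv_j^-\leq k,\qquad\sum_jv_j^+\geq k\exp\frac M{6n+3M}.
\]
\end{lemma}

\begin{proof}
We have $|L_j\pm L_i|\geq1$ for $i\neq j$, so $B_j^\pm\geq0$.
Moreover, $B_j^+=0$ if $\lambda+e_j$ is not a partition.
Put $\Lambda:=\sum_jL_j$.
Expanding
\[
  \prod_{i=1}^k\Bigl(1\pm\frac1{z-L_i}\Bigr)=1\pm\sum_{j=1}^k\frac{B_j^\pm}{z-L_j}
\]
at $z=\infty$ gives
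\begin{equation}
  \sum_{j=1}^kB_j^\pm=k,\qquad
  \bar L:=\frac1k\sum_{j=1}^kB_j^+L_j=\frac1k\Bigl(\Lambda+\binom k2\Bigr)=\frac{2n}k+\frac d2-1.
  \label{eq:B-sums}
\end{equation}
If $\lambda_j\geq1$, then $L_j\geq2+m/2$, so $0\leq v_j^-\leq B_j^-$.
This proves the first inequality.

By $\log(1+a/L)\geq a/(L+a)$ and the Cauchy--Schwarz inequality, we have $v_j^+\geq B_j^+\exp\phi(L_j)$, where
\[
  \phi(L):=\frac m{L+1+m/2}+\frac{(k-1)^2}{\Lambda+(k-2)L+k-1}.
\]
The function $\exp\phi$ is convex on $[0,\infty)$, so Jensen's inequality and \eqref{eq:B-sums} give $\sum_jv_j^+\geq k\exp\phi(\bar L)$.
Finally,
\[
  \phi(\bar L)=\frac{2m}{4n/k+2(d-k)}+\frac{k-1}{4n/k+d-1-k/2}
  \geq\frac{k(k-1+2m)}{4n+2M},
\]
and $k(k-1+2m)\geq2k(k+m)/3=2M/3$ because $k\geq3$ or $m\geq1$.
\end{proof}

\begin{lemma}
\label{lem:dimension}
Put $\kappa:=k(k+1)/2$.
For $n\geq s>\kappa$, we have
\[
  \frac{N_n}{N_s}\leq2\Bigl(\frac{n+\kappa}{s-\kappa}\Bigr)^M.
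\]
\end{lemma}

\begin{proof}
Put $a_j:=\lambda_j-\lambda_{j+1}$, where $\lambda_{k+1}:=0$, so that $|\lambda|=\sum_jja_j$.
Let $\Delta(a)$ be the dimension of the $SO(d)$-module with highest weight $2\lambda$.
Then $h_\lambda\in\{\Delta(a),2\Delta(a)\}$.
By Weyl's formula, $\Delta$ is a polynomial in $a_1,\ldots,a_k$ with nonnegative coefficients.
Its degree is the number of positive roots involving one of the first $k$ coordinates, namely $k(k-1)+km=M-k$.
Let $I(\rho)$ be the integral of $\Delta$ over $\{a\in[0,\infty)^k:\sum_jja_j\leq\rho\}$.
Then $I(c\rho)\leq c^MI(\rho)$ for $c\geq1$.
Since $\Delta$ is nondecreasing in each variable, rounding the coordinates down and up gives $N_n\leq2I(n+\kappa)$ and $N_s\geq I(s-\kappa)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $D$ be a tight $t$-design.
By Lemma~\ref{lem:kernel}, $t=4s$ and $|D|=N_s$.
Put
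\[
  \Omega:=\sum_{|\lambda|=2s+1}h_\lambda S(Z_\lambda).
\]

We first bound $\Omega$ from above.
For $|\lambda|=2s+1$, the polynomial $K_sZ_\lambda$ has degree at most $3s+1$, so $E(K_{3s+1}K_sZ_\lambda)=(K_sZ_\lambda)(\mathbf1)=N_s$.
All terms of \eqref{eq:expansion} for $K_sK_{3s+1}$ are nonnegative.
Hence \eqref{eq:kernel} gives $N_sN_{3s+1}\geq N_s\Omega$, that is,
\begin{equation}
  \Omega\leq N_{3s+1}.
  \label{eq:upper}
\end{equation}

We next bound $\Omega$ from below.
Expand $T^{s+1}$ in the $Z_\mu$, and let $F$ be the sum of the terms with $|\mu|=s+1$.
By \eqref{eq:pieri}, $F(\mathbf1)$ is the sum, over all ways of adding $s+1$ boxes one at a time to the empty partition, of the product of the corresponding coefficients $v_j^+$.
Lemma~\ref{lem:pieri} gives
\begin{equation}
  F(\mathbf1)\geq k^{s+1}\exp\sum_{n=0}^s\frac M{6n+3M}
  \geq k^{s+1}\Bigl(1+\frac{2s}M\Bigr)^{M/6}.
  \label{eq:F-value}
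\end{equation}
The polynomial $K_sF$ has degree at most $2s+1$, and $E(K_sF)=0$.
Thus only the terms with $|\lambda|=2s+1$ survive in \eqref{eq:expansion} for $K_sF$.
For these $\lambda$, we have $E(K_sFZ_\lambda)=E(K_sT^{s+1}Z_\lambda)$, since $K_s(T^{s+1}-F)$ has degree at most $2s$.
Now $E(K_sZ_\nu)$ equals $1$ for $|\nu|\leq s$ and $0$ otherwise.
Therefore $E(K_sT^{s+1}Z_\lambda)$ is the sum, over all ways of removing $s+1$ boxes one at a time from $\lambda$, of the product of the coefficients $v_j^-$.
This is at most $k^{s+1}$ by Lemma~\ref{lem:pieri}, so \eqref{eq:kernel} gives
\begin{equation}
  N_sF(\mathbf1)\leq k^{s+1}\Omega.
  \label{eq:lower}
\end{equation}

Combining \eqref{eq:upper}--\eqref{eq:lower}, we obtain $(1+2s/M)^{M/6}\leq N_{3s+1}/N_s$.
Suppose that $s\geq750M$.
Since $\kappa\leq M$, we have $(3s+1+\kappa)/(s-\kappa)\leq2252/749<3.01$.
Lemma~\ref{lem:dimension} and $M\geq6$ now give
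\[
  1501\leq1+\frac{2s}M\leq2\cdot3.01^6<1488,
\]
a contradiction.
\end{proof}

\section{Planes attaining the simplex bound}
\label{sec:simplex}

The squared chordal distance between two planes in $\R^4$ is $1-\langle z,z'\rangle$.
The simplex bound \cite[Section~5]{CHS} states that its minimum over $N$ planes is at most $N/(N-1)$.
Equality holds exactly when
\begin{equation}
  \langle z_i,z_j\rangle=-\frac1{N-1}\qquad(i\neq j).
  \label{eq:simplex}
\end{equation}

\begin{theorem}
\label{thm:simplex}
A set of $N\geq9$ planes in $\R^4$ attaining the simplex bound is the image of $D_{10}$ under an element of $O(4)$.
\end{theorem}

\begin{proof}
By \eqref{eq:simplex}, $\sum_iz_i=0$, and $\sum_iz_iz_i\T$ is $N/(N-1)$ times an orthogonal projection of rank $N-1$ in $\R^9$.
Thus $N\leq10$, and Theorem~\ref{thm:BMM} applies if $N=10$.
Suppose that $N=9$.
Then
\begin{equation}
  \sum_iz_iz_i\T=\frac98(I_9-hh\T)
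  \label{eq:nine-frame}
\end{equation}
for a unit vector $h=(h_{ab})\in\R^3\otimes\R^3$.
The $((a,b),(a',b'))$-entries of $z_iz_i\T$ and of $I_9$ do not change when $b$ and $b'$ are exchanged.
Hence $h_{ab}h_{a'b'}=h_{ab'}h_{a'b}$, so $h$ has rank one as a matrix.
After rotating both spheres, we may assume that $h=e_3\otimes e_3$.

Write $\ell_i=(\xi_i,x_i)$ and $r_i=(\eta_i,y_i)$ in $\R^2\times\R$, and put $w_i:=\xi_i\eta_i\T\in\R^{2\times2}$.
Since $z_i\perp h$, the sets $I:=\{i:x_i\neq0\}$ and $J:=\{j:y_j\neq0\}$ are disjoint.
By \eqref{eq:nine-frame},
\begin{equation}
  \sum_{i\in I}x_i^2\eta_i\eta_i\T=\sum_{j\in J}y_j^2\xi_j\xi_j\T=\frac98I_2,
  \label{eq:nine-blocks}
\end{equation}
so both sets are nonempty.
For $i\in I$ and $j\notin I$, we have $y_i=x_j=0$, and hence
\begin{equation}
  \langle w_i,w_j\rangle=\langle\xi_i,\xi_j\rangle\langle\eta_i,\eta_j\rangle=-\frac18.
  \label{eq:nine-cross}
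\end{equation}
Thus the inner product of $\R^{2\times2}$ pairs the spans of $\{w_i\}_{i\in I}$ and $\{w_j\}_{j\in J}$ with rank one, so their dimensions sum to at most $5$.
Exchanging the two spheres if necessary, we may assume that the first has dimension at most $2$.
By \eqref{eq:nine-cross}, the $w_i$ with $i\in I$ are then nonzero and lie on an affine line.

For $i,i'\in I$, we have $\langle\eta_i,\eta_{i'}\rangle=\langle r_i,r_{i'}\rangle\neq0$ by \eqref{eq:simplex}.
The first sum in \eqref{eq:nine-blocks} cannot be supported on two nonorthogonal directions, so the $\eta_i$ with $i\in I$ span at least three distinct lines.
Our affine line therefore contains three singular matrices, and the determinant vanishes identically on it.
Evaluating at $(w_i+w_{i'})/2$ gives $\det(\xi_i\ \xi_{i'})\det(\eta_i\ \eta_{i'})=0$.
It follows that all $\xi_i$ with $i\in I$ are nonzero multiples of one unit vector $e$.

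Since the $\eta_i$ with $i\in I$ span $\R^2$, equation \eqref{eq:nine-cross} shows that $\langle e,\xi_j\rangle\eta_j$ is a nonzero vector $v$ independent of $j\notin I$.
Choose unit vectors $e'\perp e$ and $v'\perp v$ in $\R^2$.
Then $(e',0)\otimes(v',0)$ is orthogonal to $h$ and to every $z_i$, contrary to \eqref{eq:nine-frame}.
\end{proof}

\section{Construction from cyclic orbits}
\label{sec:orbits}

\begin{theorem}
\label{thm:sizes}
An $N$-point $4$-design in $G_{2,4}$ exists if and only if $N=10$ or $N\geq12$.
\end{theorem}

Write $\ell=(\xi,x)$ and $r=(\eta,y)$ in $\C\times\R$.
After a unitary change of basis, \eqref{eq:moments} for a list of $N$ pairs $(\ell,r)$ says that the ten functions
\begin{equation}
  1,\ xy,\ \xi y,\ \bar\xi y,\ x\eta,\ x\bar\eta,\ \xi\eta,\ \bar\xi\bar\eta,\ \xi\bar\eta,\ \bar\xi\eta
  \label{eq:ten}
\end{equation}
are mutually orthogonal in $\C^N$ and that, summing over the list,
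\begin{equation}
  \sum x^2=\sum y^2=\frac N3,\qquad\sum x^2y^2=\frac N9.
  \label{eq:norms}
\end{equation}
If $N<18$, the planes of such a list are automatically distinct, since a repeated $z_i$ would give $\sum_iz_iz_i\T$ an eigenvalue at least $2>N/9$.

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
A $4$-design has $N\geq10$.
For $N=11$, we recall the obstruction of \cite{Mimura}.
By \eqref{eq:moments}, the $10\times11$ matrix with columns $(3z_i,1)/\sqrt{11}$ has orthonormal rows.
A row completing it to an orthogonal matrix has all entries $\pm1/\sqrt{11}$ and sum zero, which is impossible.
By Theorem~\ref{thm:BMM}(2) and Proposition~\ref{prop:thirteen} below, it remains to treat $N=15$, $N=17$, and $N\geq18$.

For $n\geq9$ and $\omega:=e^{2\pi\mathrm i/n}$, let $O_n(x,y)$ be the list
\[
  \Bigl(\bigl(\sqrt{1-x^2}\,\omega^j,x\bigr),\ \bigl(\sqrt{1-y^2}\,\omega^{3j},y\bigr)\Bigr)\qquad(0\leq j<n).
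\]
On it, the functions \eqref{eq:ten} are multiples of $j\mapsto\omega^{aj}$ with
\[
  a=0,\ 0,\ 1,\ -1,\ 3,\ -3,\ 4,\ -4,\ -2,\ 2.
\]
They are therefore mutually orthogonal, except possibly for $1$ and $xy$.
The same is true on a \emph{triple}, by which we mean three pairs with $\ell=(0,1)$ and with $r$ running over an equilateral triangle of constant height $y$, or the same with $\ell$ and $r$ exchanged.
For a union of such lists, we thus need only check \eqref{eq:norms} and $\sum xy=0$.

For $N\geq18$, put $n:=\lfloor N/2\rfloor$ and $n':=N-n$.
These conditions hold for
\[
  O_n\Bigl(\frac1{\sqrt3},\sqrt{\frac{n'}{3n}}\Bigr)\cup O_{n'}\Bigl(\frac1{\sqrt3},-\sqrt{\frac n{3n'}}\Bigr).
\]
The $N$ pairs are distinct and have $x>0$, so they give distinct planes.

For $N\in\{15,17\}$, put $n:=N-6$, and consider the closed curve
\begin{equation}
  u^2v^2+(2n+3)(u^2+v^2)=12n-9.
  \label{eq:oval}
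\end{equation}
It meets each ray from the origin once, and $u^2,v^2<5$ on it.
Take a triple with $(x,y)=(u/3,1)$, a triple with $(x,y)=(1,v/3)$, and
\[
  O_n\Bigl(\sqrt{\frac{n-3-u^2}{3n}},\sqrt{\frac{n-3-v^2}{3n}}\Bigr).
\]
Then $\sum x^2=\sum y^2=N/3$, and $\sum x^2y^2=N/9$ is equivalent to \eqref{eq:oval}.
Moreover,
\[
  \sum xy=\frac13\sqrt{(n-3-u^2)(n-3-v^2)}+u+v.
\]
This is positive where $u=-v$.
Where $u=v<0$, equation \eqref{eq:oval} gives $u^2>2$, so the value is less than $2-2\sqrt2<0$.
Hence it vanishes somewhere on the curve.
\end{proof}

\section{A \texorpdfstring{$4$}{4}-design with thirteen points}
\label{sec:thirteen}

\begin{proposition}
\label{prop:thirteen}
There is a $13$-point $4$-design in $G_{2,4}$.
\end{proposition}

The design consists of one fixed point and four orbits of a group of order $3$.
Lemma~\ref{lem:reduction} reduces its existence to two conditions on a point of a two-dimensional sphere, and Lemma~\ref{lem:root} finds such a point.

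Put
\begin{gather*}
  \mathcal S:=\Bigl\{u\in\R^4:\sum_ju_j=-3,\ \sum_ju_j^2=12\Bigr\},\\
  R(a):=\sqrt{(3a^2+10a+9)(3a^2-2a+9)};
\end{gather*}
both quadratic factors are positive on $\R$.
For $u\in\mathcal S$, define
\begin{gather*}
  \delta:=\bigl(R(u_1),R(u_2),-R(u_3),-R(u_4)\bigr),\qquad f(u):=\sum_j\delta_j,\\
  b_j:=51-12u_j-7u_j^2,\qquad\tau_j:=3-u_j^2.
\end{gather*}
The orthogonal projection $\Theta$ of $\R^4$ onto $\{(1,1,1,1),u\}^\perp$ has rank $2$, and
\[
  \Theta=I_4-\frac1{39}\bigl(12+3u_i+3u_j+4u_iu_j\bigr)_{i,j=1}^4.
\]
Define $\Gamma_{jj}:=b_j^2$ and
\begin{equation}
  \Gamma_{ij}:=9\delta_i\delta_j+312u_iu_j\Theta_{ij}+78(78-b_i-b_j)\qquad(i\neq j),
  \label{eq:Gamma}
\end{equation}
and let $B(u)$ be the $3\times3$ matrix $(\Gamma_{ij}-\tau_i\tau_j)_{i,j\in\{1,2,4\}}$.

\begin{lemma}
\label{lem:reduction}
If $f(u)=0$ and $B(u)$ is positive semidefinite and singular for some $u\in\mathcal S$, then Proposition~\ref{prop:thirteen} holds.
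\end{lemma}

\begin{proof}
We first choose the heights.
There are real numbers $x_j,y_j$ with
\begin{gather*}
  27(x_j+y_j)^2=3u_j^2+10u_j+9,\qquad27(x_j-y_j)^2=3u_j^2-2u_j+9,\\
  27(x_j^2-y_j^2)=\delta_j.
\end{gather*}
Then $x_jy_j=u_j/9$ and $27(x_j^2+y_j^2)=3u_j^2+4u_j+9$.
Since $u\in\mathcal S$ and $f(u)=0$,
\begin{equation}
  \sum_jx_jy_j=-\frac13,\qquad\sum_jx_j^2=\sum_jy_j^2=\frac{10}9,\qquad\sum_jx_j^2y_j^2=\frac4{27}.
  \label{eq:heights}
\end{equation}
Also, $(1-x_j^2)(1-y_j^2)=\frac{26}{27}\Theta_{jj}\geq0$ and $|x_jy_j|<1$, so $|x_j|,|y_j|\leq1$.

Let $e,e'$ be an orthonormal basis of the image of $\Theta$, and put $\zeta:=\sqrt{26/27}\,(e+\mathrm ie')$.
Then
\begin{equation}
  \sum_j\zeta_j=\sum_ju_j\zeta_j=\sum_j\zeta_j^2=0,\qquad
  \operatorname{Re}(\zeta_i\bar\zeta_j)=\frac{26}{27}\Theta_{ij}.
  \label{eq:zeta}
\end{equation}
Choose $\xi_j,\eta_j\in\C$ with $|\xi_j|^2=1-x_j^2$, $|\eta_j|^2=1-y_j^2$, and $\xi_j\eta_j=\zeta_j$.
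Consider the $13$ pairs
\[
  \bigl((0,1),(0,1)\bigr),\qquad
  \bigl((\omega\xi_j,x_j),(\bar\omega\eta_j,y_j)\bigr)\quad(1\leq j\leq4,\ \omega^3=1).
\]
They satisfy \eqref{eq:norms} by \eqref{eq:heights}.
The functions \eqref{eq:ten} fall into three mutually orthogonal classes according to their dependence on $\omega$.
Those of the class $\{1,xy,\xi\eta,\bar\xi\bar\eta\}$ are mutually orthogonal by \eqref{eq:heights} and \eqref{eq:zeta}.
The other classes are $\{\xi y,x\bar\eta,\bar\xi\eta\}$ and its complex conjugate.
It therefore suffices to make the vectors
\[
  \alpha:=(\xi_jy_j)_j,\qquad\beta:=(x_j\bar\eta_j)_j,\qquad\gamma:=(\bar\xi_j\eta_j)_j
\]
mutually orthogonal in $\C^4$.
We already have $\alpha\perp\beta$ and $\|\alpha\|^2=\|\beta\|^2=26/27$.

We next use the remaining phases.
For $|\epsilon_j|=1$, replacing $(\xi_j,\eta_j)$ by $(\epsilon_j\xi_j,\bar\epsilon_j\eta_j)$ preserves $\zeta_j$ and $\alpha_j\bar\beta_j$, and multiplies both $\gamma_j\bar\alpha_j$ and $\gamma_j\bar\beta_j$ by $\bar\epsilon_j^{\,3}$.
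Hence it suffices to find $w\perp\alpha,\beta$ with $|w_j|$ proportional to $|\gamma_j|=|\zeta_j|$.
We seek a unit vector $w$ with
\begin{equation}
  |w_j|^2=\frac12\Theta_{jj}=\frac{b_j+\tau_j}{156}\qquad(1\leq j\leq4).
  \label{eq:w}
\end{equation}

The projection $Q:=I_4-\frac{27}{26}(\alpha\alpha^*+\beta\beta^*)$ has rank $2$.
Write $Q_{ij}=q_i^*q_j$ with $q_j\in\C^2$ and $\sum_jq_jq_j^*=I_2$.
The unit vectors in its image are the vectors $w=(q_j^*p)_j$ with $p\in\C^2$ and $\|p\|=1$.
The Hopf map $H(p):=(2p_1\bar p_2,|p_1|^2-|p_2|^2)\in\C\times\R=\R^3$ sends the unit sphere onto $S^2$ and satisfies
\begin{equation}
  \langle H(p),H(q)\rangle=2|p^*q|^2-\|p\|^2\|q\|^2.
  \label{eq:hopf}
\end{equation}
Direct substitution gives
\[
  81H(\alpha_j,\beta_j)=(18u_j\zeta_j,-3\delta_j),\qquad
  81(|\alpha_j|^2+|\beta_j|^2)=78-b_j.
\]
Thus $78Q_{jj}=b_j$, and \eqref{eq:hopf} and \eqref{eq:zeta} give, for $i\neq j$,
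\[
  2\cdot78^2|Q_{ij}|^2=(78-b_i)(78-b_j)+9\delta_i\delta_j+312u_iu_j\Theta_{ij}.
\]
Applying \eqref{eq:hopf} again, we see that the vectors $n_j:=78H(q_j)$ have Gram matrix $\Gamma$, and that \eqref{eq:w} is equivalent to $\langle H(p),n_j\rangle=\tau_j$.

By assumption, $B(u)$ is the Gram matrix of three vectors $g_1,g_2,g_4\in\R^2$.
The vectors $(\tau_j,g_j)\in\R^3$ and $n_j$, for $j\in\{1,2,4\}$, then have the same Gram matrix.
Hence there is $\nu\in S^2$ with $\langle\nu,n_j\rangle=\tau_j$ for these $j$.
This also holds for $j=3$, because $\sum_jn_j=0$ and $\sum_j\tau_j=0$.
Any $p$ with $H(p)=\nu$ now gives \eqref{eq:w}.
\end{proof}

\begin{lemma}
\label{lem:root}
There is $u\in\mathcal S$ such that $f(u)=0$ and the least eigenvalue of $B(u)$ is zero.
\end{lemma}

\begin{proof}
We first construct a path on which $f=0$.
The polynomial
\[
  R(a)^2=9a^4+24a^3+34a^2+72a+81
\]
is strictly convex, and its derivative is negative at $-2$ and positive at $-3/2$.
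Thus $R$ decreases strictly on $(-\infty,-2]$ and increases strictly on $[-3/2,\infty)$.
We note that $R(-2)=5$, $R(-3/2)=15/4$, $R(0)=9$, and $R(3/2)>19$.

Put $a_\pm:=(-3\pm\sqrt{39})/4$, so that $a_-<-2$.
For $c\in[a_-,-3/2]$, let
\[
  \mathcal A_c:=\{u\in\mathcal S:u_2=c,\ u_1\geq u_3,\ u_4\leq\min\{c,-2\}\}.
\]
This is a circular arc parametrized by $u_4\in[g(c),\min\{c,-2\}]$, where
\[
  g(c):=-1-\frac c3-\sqrt{6-\frac{4c}3-\frac{8c^2}9}.
\]
Indeed, $g$ is decreasing with $g(a_-)=a_-$, so the interval is nonempty.
On $\mathcal A_c$, we have $u_1+u_3\geq1/2$ and $u_1^2+u_3^2\leq23/4$, whence $u_3\geq(1-3\sqrt5)/4>-3/2$.
The arc has tangent $(u_3-u_4,0,u_4-u_1,u_1-u_3)$, so $u_1$ increases and $u_3$ decreases as $u_4$ increases.
Consequently, $f$ is strictly increasing along $\mathcal A_c$.

At the first end, $u_1=u_3$ and $u_4\leq a_-$.
By convexity, $R(c)\leq R(a_-)\leq R(u_4)$, so $f\leq0$.
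At the other end, if $c\leq-2$, then $f=R(u_1)-R(u_3)\geq0$.
If $c>-2$, then $u_4=-2$, $1/2\leq u_1+u_3\leq1$, and $u_1^2+u_3^2\geq4$.
This gives $u_1>3/2$ and $u_3<0$, so $f>19-9-5>0$.
Hence $f$ has exactly one zero $u(c)$ on $\mathcal A_c$.
These zeros form a compact set, so $u(c)$ is continuous in $c$.
It remains to show that the least eigenvalue of $B$ has opposite signs at the two ends of this path.

At $c=a_-$, we have $u=(a_+,a_-,a_+,a_-)$.
Here $\delta_4=-\delta_2$, $b_4=b_2$, and $\Theta_{24}=-\Theta_{22}=-1/2$.
The polynomial identity $(78-b_j)^2=9\delta_j^2+312u_j^2\Theta_{jj}$ and \eqref{eq:Gamma} give $\Gamma_{24}=-b_2^2$.
Thus the quadratic form of $B(u)$ takes the value $-4\tau_2^2<0$ at $(0,1,1)$.

At $c=-3/2$, the numbers $u_1,u_3$ are $\frac12\bigl(-\frac32-u_4\pm\sqrt{69/4-3u_4-3u_4^2}\,\bigr)$.
Two points of the arc give the following values, rounded in the last digit.
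\begin{center}
\begin{tabular}{@{}ccccccr@{}}
\toprule
$u_4$ & $u_1$ & $u_3$ & $R(u_1)$ & $R(u_3)$ & $R(u_4)$ & $f$\\
\midrule
$-2.809$ & $1.36259$ & $-0.05359$ & $18.2749$ & $8.7884$ & $13.2447$ & $-0.008$\\
$-2.808$ & $1.36453$ & $-0.05653$ & $18.2956$ & $8.7769$ & $13.2315$ & $0.037$\\
\bottomrule
\end{tabular}
\end{center}
The zero lies between these points.
By monotonicity, it satisfies $\delta_2=3.75$, $b_2=53.25$, and
\begin{gather*}
  1.3625<u_1<1.3646,\qquad18.274<\delta_1<18.296,\qquad21.58<b_1<21.66,\\
  -2.809<u_4<-2.808,\qquad-13.245<\delta_4<-13.231,\qquad29.47<b_4<29.51.
\end{gather*}
Bounding the three terms of \eqref{eq:Gamma} separately, we obtain
\begin{gather*}
  465<\Gamma_{11}<470,\qquad\Gamma_{22}=2835.5625,\qquad868<\Gamma_{44}<871,\\
  913<\Gamma_{12}<921,\qquad-324<\Gamma_{14}<-307,\qquad-1356<\Gamma_{24}<-1351.
\end{gather*}
Moreover, $\tau_1,\tau_2,\tau_4$ are within $0.01$ of $1.14$, $0.75$, $-4.89$.
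Thus every entry of $B(u)$ is within $10$ of the corresponding entry of
\[
  B_0:=\begin{pmatrix}466&916&-310\\916&2835&-1349\\-310&-1349&846\end{pmatrix},
\]
so $B(u)-B_0$ has operator norm at most $30$.
The leading principal minors of $B_0-30I_3$ are $436$, $383924$, and $16412328$.
Hence $B(u)$ is positive definite, and the intermediate value theorem completes the proof.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:root} prove Proposition~\ref{prop:thirteen}, and with it Theorem~\ref{thm:sizes}.

\end{document}
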